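# Cooperative Stochastic Approximation without Smoothness and the Convergence of the One-Dimensional Kohonen Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohonen's self-organizing map in dimension one is known to converge, once ordered, when the input density is log-concave. We remove this assumption. For gains of order $1/n$, the algorithm converges almost surely to a single equilibrium as soon as the density is measurable and locally bounded above and below. This follows from a convergence theorem for Robbins–Monro algorithms whose mean field is cooperative and merely Lipschitz, and whose noise need only excite a positive direction.

**MSC2020 Subject classification:** 62L20, 37C65, 68T05.

## 1 Introduction

Let $(\xi_n)$ be independent inputs whose common law $\mu$ has a density $f$ on $[0,1]$. The one-dimensional Kohonen algorithm [Kohonen, 1982] with $d\ge2$ units is the process $x_n=(x_n^1,\dots,x_n^d)$ given by
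$$x^i_{n+1}-x^i_n=\gamma_{n+1}\,\Lambda(|i-J_{n+1}|)\,(\xi_{n+1}-x^i_n),\tag{1}$$
where $J_{n+1}$ is the index of the coordinate of $x_n$ closest to $\xi_{n+1}$. We work under the following conditions.

**Hypothesis 1.1.**

(i) $0<\gamma_n<1$, and $\gamma_-/n\le\gamma_n\le\gamma_+/n$ for some constants $\gamma_\pm>0$.

(ii) $\Lambda:\{0,\dots,d-1\}\to[0,1]$ is nonincreasing, $\Lambda(0)=1$, and $\Lambda(k+1)<\Lambda(k)$ for some integer $k<(d-1)/2$.

(iii) $f$ and $1/f$ are bounded on compact subsets of $(0,1)$.

(iv) The initial state is ordered: $0<x_0^1<\dots<x_0^d<1$.

Recursion (1) is a stochastic approximation of an equation $\dot x=F(x)$, which in general is not a gradient system [Erwin et al., 1992]. Convergence was proved for uniform inputs in [Cottrell and Fort, 1987]. It was extended in [Bouton and Pagès, 1993], [Fort and Pagès, 1995], [Benaïm et al., 1998] and [Sadeghi, 1998]. The last two papers use the fact that $F$ is *cooperative* in the sense of [Hirsch, 1985]. The survey [Cottrell et al., 1998] sums up this work as follows. Assume (ii), (iv), $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$. Then:

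(a) if $f$ is log-concave (strictly, or with a positive limit at an endpoint), $F$ has a unique ordered zero, and $x_n$ converges to it almost surely;

(b) if $\Lambda$ vanishes outside $0$, then $F$ is a gradient, and $x_n$ converges provided $F$ has finitely many zeros.

Log-concavity excludes all multimodal inputs, and without it the equilibrium need not be unique. To our knowledge, convergence for general densities has remained open.

There are general results on cooperative algorithms, starting with [Benaïm, 2000]. The closest to ours is in [Benaïm and Faure, 2012]. For a smooth cooperative irreducible field, steps $1/n$ and a noise with uniformly positive definite covariance, the limit set is an ordered arc of equilibria, and it is a single point when the field is analytic. The proof linearizes the flow along the invariant hypersurfaces of [Hirsch, 1999]. Under (iii) the Kohonen field is only locally Lipschitz, and it already fails to be $C^1$ when $f$ is a histogram.

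This paper has two aims. The first, reached in Section 3, is to show that a cooperative algorithm converges to a *single* equilibrium without any differentiability (Corollary 3.10). We prove directly that a small upward displacement of a nonconvergent path grows to a macroscopic size. Comparing an orbit with the time translates of another is a device from [Hirsch, 1988], which we make quantitative. The times of displacement are selected as in the lemma of [Pliss, 1972]. The last step combines a kick at the scale of the noise with Lévy's zero–one law, as in [Benaïm and Faure, 2012]; see also [Pemantle, 1990] and [Tarrès, 2000].

The second aim, reached in Section 4, is to deduce that **under Hypothesis 1.1 the Kohonen algorithm converges almost surely** (Theorem 4.3). Unlike (a), this result is restricted to gains of order $1/n$. We do not treat slower gains, or densities that vanish inside $(0,1)$.

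## 2 Background, Notation and Hypotheses

On $\mathbb R^d$ we use the norm $|x|=\max_i|x_i|$ and the coordinatewise order. We write $x\ll y$ if $x_i<y_i$ for all $i$. The symbols $\min x$ and $\max x$ refer to the coordinates of $x$. The positive and negative parts of $x$ are $x^\pm$, and $\ell(x)=\sum_ix_i$. A real number $r$ is identified with the vector $(r,\dots,r)$.

**Definition 2.1.** Let $K\subset\mathbb R^d$ be closed and convex, with nonempty interior. A Lipschitz map $F:K\to\mathbb R^d$ is *uniformly cooperative* if there are $\alpha>0$ and a strongly connected directed graph on $\{1,\dots,d\}$, without loops, such that almost everywhere $\partial_jF_i\ge0$ for $j\ne i$, and $\partial_jF_i\ge\alpha$ when $i\to j$ is an edge.

**Lemma 2.2.** (i) Such a map has a uniformly cooperative extension to $\mathbb R^d$.

(ii) Let $F$ be uniformly cooperative on $\mathbb R^d$, with Lipschitz constant $L$ and flow $\Phi$. For $t\ge0$ and $x,y\in\mathbb R^d$,
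$$\Phi_ty-\Phi_tx=P(y-x),\qquad F(\Phi_tx)=P'F(x),$$
where $P,P'$ are nonnegative matrices with diagonal entries at least $e^{-Lt}$ and row sums at most $e^{Lt}$. For $t=1$, all their entries are at least a constant $a\in(0,1]$ depending only on $F$.

The proof is in the appendix. Until Section 4, $F$ is uniformly cooperative on $\mathbb R^d$ unless stated otherwise, and $b=e^L$. By the lemma the flow preserves the order, and for $v=y-x$,
$$a|v^+|-b|v^-|\ \le\ \Phi_1y-\Phi_1x\ \le\ b|v^+|-a|v^-|.\tag{2}$$
In particular, $y\ge x$ implies $\Phi_1y\ge\Phi_1x+a|y-x|$.

We consider processes $(X_t)_{t\in\mathbb N}$, adapted to a filtration $(\mathcal G_t)$, of the form
$$X_{t+1}=\Phi_1X_t+\varepsilon_t\zeta_{t+1},$$
where the $\varepsilon_t>0$ are deterministic. Let $K$ be a compact set.

**Hypothesis 2.3.** There are $\kappa,B>0$ such that:

(i) $\varepsilon_t/B\le\varepsilon_{t+1}\le e^{-2\kappa}\varepsilon_t$ for large $t$;

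(ii) $\mathbb E(|\zeta_{t+1}|^2\mid\mathcal G_t)\le B$ on $\{X_t\in K\}$ for large $t$;

(iii) for every $A>0$ there is $p_A>0$ such that $\mathbb P(\zeta_{t+1}\ge A\mid\mathcal G_t)\ge p_A$ on $\{X_t\in K\}$, for all $t$ beyond a deterministic time depending on $A$.

**Example 2.4 (Robbins–Monro algorithms).** Let $(\gamma_n)$ satisfy Hypothesis 1.1(i), and let $(x_n)$ be an $(\mathcal F_n)$-adapted process with
$$x_{n+1}-x_n=\gamma_{n+1}\big(F(x_n)+U_{n+1}\big).\tag{3}$$
Assume that there are constants $B_0,w>0$ and an adapted real sequence $(W_n)$ such that
$$\begin{gathered}|U_{n+1}|\le B_0,\qquad|W_{n+1}|\le1,\qquad \mathbb E(U_{n+1}\mid\mathcal F_n)=0,\\ \mathbb E(W_{n+1}\mid\mathcal F_n)=0,\qquad\mathbb E(W_{n+1}U_{n+1}\mid\mathcal F_n)\ge w.\end{gathered}\tag{4}$$
Noise carried by the single direction $(1,\dots,1)$ is allowed. Set $\tau_n=\gamma_1+\dots+\gamma_n$ and $m(t)=\min\{n:\tau_n\ge t\}$.

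**Proposition 2.5.** For every compact $K$, the process $X_t=x_{m(t)}$ satisfies Hypothesis 2.3 with $\mathcal G_t=\mathcal F_{m(t)}$ and $\varepsilon_t=m(t)^{-1/2}$. Moreover, almost surely on the event that $X_t\in K$ for all large $t$,
$$\max_{m(t)\le n\le m(t+1)}|x_n-\Phi_{\tau_n-\tau_{m(t)}}X_t|\to0.$$

The proof is in the appendix.

### 2.1 The limit set

A *nonconvergent path* is a bounded deterministic sequence $(X_t)$ which satisfies $\sum_t|X_{t+1}-\Phi_1X_t|<\infty$ and does not converge to a zero of $F$. Its set of limit points $\mathcal L_0$ is compact, and $\Phi_1\mathcal L_0=\mathcal L_0$. Hence $\mathcal L=\bigcup_{0\le h\le1}\Phi_h\mathcal L_0$ is compact and invariant under the flow. It is not a single point.

We use the following case of Proposition 1 in [Dancer and Hess, 1991]. *Let $c\ll c'$ be fixed points of $\Phi_1$, with no other fixed point in the order interval $[c,c']$. Then this interval contains a strictly monotone entire orbit of $\Phi_1$ joining them.*

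**Lemma 2.6.** $\mathcal L$ has neither a greatest nor a least element.

**Proof.** Since the errors tend to zero, we have the following trapping property, together with its mirror image:
$$\text{if }\Phi_1p\gg p\text{ and some point of }\mathcal L_0\text{ is}\gg p,\text{ then }\mathcal L_0\ge p.\tag{5}$$
Suppose that $z$ is the greatest element of $\mathcal L$. By invariance, $z$ is an equilibrium and belongs to $\mathcal L_0$. By (2), every other point $v$ of $\mathcal L_0$ satisfies $v\ll z$. Fix such a $v$.

The sequences $(\Phi_nv)$ and $(\Phi_{-n}v)$ cannot both accumulate at $z$. Otherwise $\Phi_iv\gg v$ and $\Phi_jv\ll v$ for some $i,j\ge1$, and $\Phi_{ij}v$ would be both $\gg v$ and $\ll v$. So $\mathcal L_0$ contains a nonempty compact set $N=\Phi_1N$ with $N\ll z$.

Let $y=\sup N$, so that $y\ll z$. If $y\notin N$, then $\Phi_1y\gg y$ by (2), and (5) gives $N\ge y$, which is absurd. Thus $y\in N$, and therefore $\Phi_1y=y$.

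By (5), no $p$ with $y\ll p\ll z$ satisfies $\Phi_1p\gg p$ or $\Phi_1p\ll p$. Take a maximal totally ordered set of fixed points of $\Phi_1$ in $[y,z]$. It is compact, and by the theorem of Dancer and Hess it has no two consecutive elements. It can therefore be written $\{c(\theta):0\le\theta\le\theta_1\}$, with $\ell(c(\theta))=\ell(y)+\theta$. By (2),
$$c(\theta')-c(\theta)\ge\tfrac ad(\theta'-\theta)\qquad(\theta\le\theta').$$
So $X_t\le c(\theta)$ implies $X_{t+1}\le c\big(\theta+\frac da|X_{t+1}-\Phi_1X_t|\big)$, provided this parameter is at most $\theta_1$.

As $y\in\mathcal L_0$, we have $X_t\le c(\theta_1/3)$ for arbitrarily large $t$. The errors being summable, $X_t\le c(2\theta_1/3)$ for all large $t$. This contradicts $z\in\mathcal L_0$. The case of a least element is symmetric. ∎

## 3 Separation from nonconvergent paths

Fix $\kappa>0$ and a nonconvergent path $X$. Choose an integer $M$ with
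$$e^{-\kappa M}\le a^3/2,\qquad M>(200\,b^2a^{-8})^d.\tag{6}$$
By Lemma 2.6 and compactness, there are $\delta_0>0$ and $t_0$ such that
$$\text{no upper or lower bound of }\mathcal L\text{ lies within }\delta_0\text{ of }\Phi_hX_t\qquad(t\ge t_0,\ 0\le h\le M+2).\tag{7}$$
Fix $s\ge t_0$ and an *envelope*, that is, a positive sequence $(e_t)_{t\ge s}$ with
$$|X_{t+1}-\Phi_1X_t|\le e_t,\qquad e_{t+1}\le e^{-\kappa}e_t.$$

The letters $c,C$ denote positive constants that depend only on $F$ and $\kappa$. Unnumbered ones may change from line to line. We let $\delta$ be a sufficiently small constant multiple of $\delta_0$. We assume $e_s\le e_*$, where $e_*$ is a sufficiently small constant multiple of $\delta$, chosen last.

When a time $t\ge s$ is under discussion, we write
$$x(h)=\Phi_hX_t,\qquad\nu_t=|F(X_t)|.$$
For $0\le h,i\le2M+2$, with $i$ an integer, we have
$$c\nu_t\le|F(x(h))|\le C\nu_t,\qquad|x(h)-X_t|\le Ch\nu_t,\qquad|X_{t+i}-x(i)|\le Ce_t.$$
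The setting is invariant under $x\mapsto-x$, so every statement has a mirror image.

The first lemma says that the path meets no barrier stronger than the errors.

**Lemma 3.1.** (i) For $0\le h\le M$, both $\max F(x(h))$ and $\max(-F(x(h)))$ are at least $c\nu_t-Ce_t$.

(ii) Assume $\nu_t\le\delta$. Let $0\le j\le M$ and $1\le u\le M$ be integers, and let $|p-x(j)|\le\delta$. If $p\ge x(j)$ and $\Phi_up\le p-\rho$, then $\rho\le Ce_t$. The same bound holds if $p\le x(j)$ and $\Phi_up\ge p+\rho$.

**Proof.** (i) Let $v=F(x(h))$. There is nothing to prove if both $|v^\pm|$ are at least $\frac a{2b}|v|$. Suppose, say, that $|v^-|<\frac a{2b}|v|$. Lemma 2.2 gives $F(x(h+1))\ge\frac a2|v|$. Hence the forward orbit of $p=x(M+1)$ is increasing, and $\Phi_1p\ge p+c\nu_t$.

If $\nu_t/e_t$ exceeds a suitable constant, then $X_{t+M+2}\ge p$, and by induction $X_l\ge p$ at all later times. So $\mathcal L\ge p$, contrary to (7). Therefore $\nu_t\le Ce_t$, and the claim is trivial.

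(ii) We have $X_{t+j}\le p+Ce_t$. For $l\ge t$, the bound $X_l\le p+Ce_t$ implies $X_{l+u}\le p-\rho+C'e_t$. If $\rho\ge C'e_t$, it follows that $X_{t+j+nu}\le p$ for all $n\ge1$. Each point of $\mathcal L$ then lies below $\Phi_hp$ for some $h\in[0,u]$. Thus $\mathcal L\le X_t+C\delta$, contrary to (7). ∎

**Lemma 3.2.** Assume $\nu_t\le\delta$. Let $y(h)=\Phi_hy(0)$, where $y(0)\ge x(h)$ for all $h\in[0,M]$, and set $D_i=|y(i)-x(i)|$. For integers $0\le i\le j\le M$,
$$D_j\ge a^2\min(D_i,\delta)-Ce_t.$$

**Proof.** By (2), $y(i+1)\ge x(i+1)+aD_i$. This settles the case $j\le i+2$, so let $u=j-i-2\ge1$.

Lemma 3.1(ii), applied to $p=x(i+1)$, gives $\min(x(j-1)-x(i+1))\le Ce_t$. The vector $y(i+1)-x(j-1)$ is nonnegative, and consequently has norm at least $aD_i-Ce_t$. By (2),
$$y(i+2)\ge x(j)+\rho,\qquad\rho=a^2\min(D_i,\delta)-Ce_t.$$
We may assume $\rho>0$. The point $p=x(j)+\rho$ satisfies $\Phi_up\le y(j)\le p-(\rho-D_j)$. Lemma 3.1(ii) now gives $\rho-D_j\le Ce_t$. ∎

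Call $(Y_t)$ an *upper sequence* if $Y_{t+1}\ge\Phi_1Y_t-e_t$ from some initial time on. Its *gap* is $G_t=\min(Y_t-X_t)$. We say that it has *window $\sigma$ at time $t$* if $Y_t\ge\Phi_hX_t$ for all $h\in[0,\sigma]$. The next lemma shows that windows grow geometrically.

**Lemma 3.3.** There are constants $c_1\in(0,1)$ and $C_1$ with the following property. If $Y$ has window $\sigma\le M$ at time $t$ and $G_t+\sigma\nu_t\ge C_1e_t$, then
$$Y_{t+1}\ge\Phi_hX_{t+1}+c_1(G_t+\sigma\nu_t)\qquad\text{for }0\le h\le(1+c_1)\sigma.$$

**Proof.** Let $h\in[0,\sigma]$ and $0<\theta\le1/2$. Choose $h'\in[0,\sigma]$ with $|h'-h|=\theta\sigma$. Then
$$|x(h')-x(h)-(h'-h)F(x(h))|\le C\theta^2\sigma^2\nu_t.$$
Take for $\theta$ a small constant. Since $Y_t\ge x(h')$, Lemma 3.1(i) yields $|Y_t-x(h)|\ge c\sigma\nu_t-Ce_t$. We also have $|Y_t-x(h)|\ge G_t-C\sigma\nu_t$. A suitable convex combination of these bounds, followed by (2), gives
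$$Y_{t+1}\ge x(h+1)+c(G_t+\sigma\nu_t)-Ce_t\qquad(0\le h\le\sigma).$$
For $\sigma\le h\le(1+c_1)\sigma$, we have $|x(h+1)-x(\sigma+1)|\le Cc_1\sigma\nu_t$. Finally, $|\Phi_hX_{t+1}-x(h+1)|\le Ce_t$. It remains to take $c_1$ small and then $C_1$ large. ∎

Note that $\nu_{t+1}\le b\nu_t+Le_t$. Hence, whenever the lemma applies with $\sigma=M$,
$$\nu_{t+1}\le C_2G_{t+1}.\tag{8}$$
Also, if $Y$ has window $M$ at time $t$ and we take $y(0)=Y_t$ in Lemma 3.2, then (2) gives
$$G_{t+M}\ge aD_{M-1}-Ce_t.\tag{9}$$

**Lemma 3.4.** There is $C_3$ such that, if $Y$ has window $M$ at time $t$ and $G_t\ge C_3e_t$, then Lemma 3.3 applies with $\sigma=M$ at every time $l\ge t$.

**Proof.** If $C_3\ge C_1c_1^{-M}$, it applies at times $t,\dots,t+M$. By induction, it suffices to prove that $G_{t+M}\ge C_3e_{t+M}$.

If $\nu_t>\delta$, then $G_{t+M}\ge c_1^M\delta\ge C_3e_*$. Otherwise (9), Lemma 3.2 and (6) give, for $C_3$ large,
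$$G_{t+M}\ge a^3\min(G_t,\delta)-Ce_t\ge\tfrac12a^3C_3e_t\ge C_3e_{t+M}.\qquad∎$$

Applying this to a time shift of $X$ shows that the path is almost unordered.

**Lemma 3.5.** For each $\theta\in(0,1]$ there is $C_\theta$ such that, if $l\ge t\ge s$ and $\rho\ge\max(\theta\nu_t,C_\theta e_t)$, then
$$\min(X_l-X_t)<\rho,\qquad\max(X_l-X_t)>-\rho.$$

**Proof.** By symmetry, it suffices to exclude $X_l\ge X_t+\rho$. Suppose that this holds, and put $q=l-t\ge1$. Then $Y_i=X_{i+q}$ is an upper sequence, with window $c\theta$ and gap at least $\rho$ at time $t$.

After a number of applications of Lemma 3.3 that is bounded in terms of $\theta$, its window is $M$. For $C_\theta$ large, Lemma 3.4 then applies. With (8), we get
$$X_{i+q}\ge X_i+\nu_i/C_2\qquad\text{for all large }i.$$
The $q$ subsequences $(X_{i+nq})_n$ are bounded and eventually nondecreasing, so they converge, and $\nu_i\to0$. Hence $X_{i+1}-X_i\to0$, and their limits coincide. Thus $X$ converges to a zero of $F$, a contradiction. ∎

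We can now prove that the gap grows.

**Lemma 3.6.** There are $C_4\ge C_3$ and a constant multiple $\delta_1$ of $\delta$ with the following property. If $Y$ has window $M$ at time $t$, $\nu_t\le C_2G_t$ and $G_t\ge C_4e_t$, then
$$G_{t+M}\ge\min(2G_t,\delta_1).$$

**Proof.** Let $\delta'\le a^3\delta/3$ be a small constant multiple of $\delta$, and let $\delta_1=c_1^M\delta'$. If $\nu_t>\delta'$, the claim follows from Lemmas 3.3 and 3.4.

Assume that $\nu_t\le\delta'$, and put $r=\min(G_t,\delta')$. Then $\nu_t\le Cr$ and $r\ge C_4e_t$. Taking $C_4$ large makes all terms $Ce_t$ below as small relative to $r$ as we need.

Let $y(0)=Y_t$. If $D_i\ge3r/a^3$ for some $i<M$, then Lemma 3.2 and (9) give $G_{t+M}\ge3r-Ce_t\ge2r$, as required. We therefore suppose that
$$D_i<3r/a^3\qquad(0\le i<M),\tag{10}$$
and derive a contradiction.

Set $r_1=a^3r/2$. By Lemma 3.2 and (2),
$$y(i)\ge x(i)+r_1\qquad(0\le i\le M).\tag{11}$$
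Since $\nu_{t+i}\le Cr$, Lemma 3.5 applies at time $t+i$ with $\rho=r_1/4$. It gives
$$\min(X_l-x(i))\le r_1/2,\qquad\max(X_l-x(i))\ge-r_1/2\qquad(0\le i\le M,\ l\ge t+i).\tag{12}$$

*Step 1: points of the path lying below $y(i)$ are close to $X_t$.* Let $i<M$, $l\ge t+i$ and $X_l\le y(i)+r$. By (10), $v=X_l-x(i)$ satisfies $|v^+|\le4r/a^3$. By (12) for the pair $(l+1,i+1)$, together with (2),
$$-r_1/2\le b|v^+|-a|v^-|+e_t.$$
Hence $|v|\le5br/a^4$.

Now $X_{t+j}\le y(0)+r$ for $j\le M$. The case $i=0$ thus shows that $|x(j)-X_t|\le6br/a^4$ for these $j$. Consequently,
$$i<M,\quad l\ge t+i,\quad X_l\le y(i)\quad\Longrightarrow\quad|X_l-X_t|\le11br/a^4.\tag{13}$$
There is $l^*>t$ with $|X_{l^*}-X_t|>11b\delta'/a^4$. Otherwise $\mathcal L\le X_t+C\delta'$, contrary to (7).

*Step 2: there are too many such points.* We construct integers $l_i\in[t+i,l^*]$ with $X_{l_i}\le y(i)$, starting from $l_0=t$. Suppose that $l_i$ is given and $i<M$. By (13), $l_i<l^*$. By (11) and (12), $|y(i)-X_{l_i}|\ge r_1/2$. So (2) gives
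$$y(i+1)\ge X_{l_i+1}+ar_1/4.$$
Let $l_{i+1}$ be the largest $l\le l^*$ such that $|X_l-X_{l_i+1}|\le ar_1/4$. Then $l_{i+1}>l_i$ and $X_{l_{i+1}}\le y(i+1)$.

By maximality, the $M$ points $X_{l_i+1}$, $0\le i<M$, are at mutual distances greater than $ar_1/4=a^4r/8$. By (13), they all lie within $12b^2r/a^4$ of $x(1)$. Hence $M\le(1+192b^2a^{-8})^d$, which contradicts (6). ∎

Fix $\eta\in(0,\kappa]$ such that $e^{2\eta}\le1+c_1$.

**Proposition 3.7.** There is an integer $R\ge1$, depending only on $F$ and $\kappa$, with the following property. Suppose that $\varphi_t=1+\nu_t/(Re_t)$ satisfies
$$\varphi_t\ge e^{-2\eta(t-s)}\varphi_s\qquad(t\ge s).\tag{14}$$
Then every upper sequence with $Y_s\ge X_s+Re_s$ satisfies $\liminf_tG_t\ge c_1^M\delta_1$.

**Proof.** Choose a constant $\theta\in(0,1]$ such that $|\Phi_hX_s-X_s|\le h\nu_s/\theta$ for $h\in[0,1]$. Then $Y$ has window $\sigma_s=\theta/\varphi_s$ at time $s$. Put $\sigma_t=(1+c_1)^{t-s}\sigma_s$, and let $t'$ be the first time at which $\sigma_t>\theta/2$.

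For $s\le t<t'$, (14) gives $\sigma_t\varphi_t\ge\theta$, and hence $\sigma_t\nu_t\ge\theta Re_t/2$. If $R$ is large, Lemma 3.3 applies at all these times. So $Y$ has window $\theta/2$ at time $t'$, and $G_{t'}\ge c_1\theta Re_{t'}/2$. This also holds if $t'=s$.

A bounded number of further applications brings the window to $M$, and one more gives (8). For $R$ large, the assumptions of Lemma 3.6 then hold at some time $t$. By Lemmas 3.4 and 3.6 and (8), they hold at all times $t+nM$, and $G_{t+nM}\ge\delta_1$ for large $n$. In between, the gap loses at most a factor $c_1$ per step. ∎

### 3.1 Convergence: sufficient conditions

Let $X$ now be a random process satisfying Hypothesis 2.3. Fix $t_1$ so large that (i) and (ii) hold from $t_1$ on. Set
$$\Omega_1=\{X_t\in K\text{ for all }t\ge t_1\},\qquad\hat\zeta_{t+1}=\zeta_{t+1}\mathbf 1_{\{X_t\in K\}}.$$
On $\Omega_1$, the errors $\varepsilon_t\zeta_{t+1}$ are almost surely summable. For an integer $A\ge1$, call $s\ge t_1$ *$A$-regular* if
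$$|\hat\zeta_{t+1}|\le Ae^{\eta(t-s)}\qquad\text{for all }t\ge s.$$
Chebyshev's inequality gives a constant $B'$ such that
$$\mathbb P(s\text{ is not }A\text{-regular}\mid\mathcal G_s)\le B'/A^2.\tag{15}$$
On $\Omega_1$, if $s$ is $A$-regular, then $e_t=Ae^{\eta(t-s)}\varepsilon_t$ is an envelope. Put $\psi_t=1+\nu_t/\varepsilon_t$.

**Lemma 3.8.** Almost surely on $\Omega_1$, for some $A$ there are infinitely many $A$-regular times $s$ such that $\psi_t\ge e^{-\eta(t-s)}\psi_s$ for all $t\ge s$.

**Proof.** Let $u_t=\log\psi_t+\eta t$, and let $S$ be the set of $s\ge t_1$ such that $u_s=\inf_{t\ge s}u_t$. From $\nu_{t+1}\le b\nu_t+L\varepsilon_t|\zeta_{t+1}|$ we obtain, on $\Omega_1$,
$$u_{t+1}-u_t\le\omega_t:=B''+|\hat\zeta_{t+1}|$$
for some constant $B''>0$.

The sequence $\inf_{t\ge s}u_t$ is at least $\eta s$. It increases between $s$ and $s+1$ only if $s\in S$, and then by at most $\omega_s$. Therefore
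$$\liminf_n\frac1n\sum_{s\in S,\ s<n}\omega_s\ge\eta\qquad\text{on }\Omega_1.$$
On the other hand, (15), the Cauchy–Schwarz inequality and Fatou's lemma show that
$$Z_A=\liminf_n\frac1n\sum_{t_1\le s<n}\omega_s\mathbf 1_{\{s\text{ is not }A\text{-regular}\}}$$
has expectation $O(1/A)$. So almost surely $Z_A<\eta$ for some $A$. For that $A$, the set $S$ contains infinitely many $A$-regular times. ∎

An equilibrium $z$ is called *linearly unstable* if $F$ is $C^1$ near $z$ and $DF(z)$ has an eigenvalue with positive real part.

**Theorem 3.9.** Assume Hypothesis 2.3. Almost surely on the event that $X_t\in K$ for all large $t$, the sequence $X_t$ converges to a zero of $F$, and this zero is not linearly unstable.

**Proof.** It is enough to argue on $\Omega_1$. Given integers $A,R'\ge1$ with $A^2\ge2B'$, and $s\ge t_1$, define
$$Y_s=X_s+R'A\varepsilon_s,\qquad Y_{t+1}=\Phi_1Y_t-Ae^{\eta(t-s)}\varepsilon_t\quad(t\ge s).$$
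Put $V_s=\limsup_t\ell(Y_t)$ and $V=\limsup_t\ell(X_t)$. The variable $V_s$ is $\mathcal G_s$-measurable. We first prove that, for all such $A$ and $R'$,
$$\limsup_sV_s\le V\qquad\text{almost surely on }\Omega_1.\tag{16}$$

Let $p=p_{bR'A}$ and let $s$ be large. Consider the event that $\zeta_{s+1}\ge bR'A$ and that $s+1$ is $A$-regular. On $\{X_s\in K\}$, its conditional probability given $\mathcal G_s$ is at least $p/2$. On its intersection with $\Omega_1$, we have $X_{s+1}\ge\Phi_1Y_s\ge Y_{s+1}$. By induction $X_t\ge Y_t$ for all $t>s$, so $V\ge V_s$. Hence, for every rational $q$,
$$\mathbb P\big(\Omega_1\cap\{V<q\}\mid\mathcal G_s\big)\le1-p/2\qquad\text{on }\{X_s\in K,\ V_s\ge q\}.$$
By Lévy's zero–one law, the left side tends to $1$ almost surely on $\Omega_1\cap\{V<q\}$. On that event, therefore, $V_s<q$ for all large $s$. This proves (16).

Now fix an outcome in $\Omega_1$ for which the errors are summable and both (16) and the conclusion of Lemma 3.8 hold. Increasing $A$ if necessary, we may assume that $A^2\ge2B'$. Let $s$ be one of the times given by that lemma, and let $e_t=Ae^{\eta(t-s)}\varepsilon_t$.

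Suppose that $X$ is a nonconvergent path. For large $s$ we have $s\ge t_0$ and $e_s\le e_*$. Moreover,
$$\varphi_t\ge e^{-\eta(t-s)}\,\frac{RA-1+\psi_t}{RA}\ge e^{-2\eta(t-s)}\varphi_s.$$
Proposition 3.7, with $R'=R$, gives $V_s\ge V+c_1^M\delta_1$ for infinitely many $s$. Since $\delta_1$ does not depend on $s$, this contradicts (16).

Suppose finally that $X_t$ converges to a linearly unstable equilibrium $z$. By the Perron–Frobenius theorem, $DF(z)$ has a positive eigenvalue with an eigenvector $v$ satisfying $\min v=1$. So there are $\lambda,r_0>0$ such that
$$\Phi_1(x+rv)\ge\Phi_1x+(1+2\lambda)rv\qquad(|x-z|\le r_0,\ 0\le r\le r_0).$$
Take $R'\ge2|v|/\lambda$ and $s$ large. If $Y_t\ge X_t+rv$ with $2e_s/\lambda\le r\le r_0$, then $Y_{t+1}\ge X_{t+1}+(1+\lambda)rv$. The premise holds at $t=s$ with $r=2e_s/\lambda$. Thus $Y_t\ge X_t+r_0v$ for all large $t$, which again contradicts (16). ∎

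**Corollary 3.10.** Let $K$ be compact and convex with nonempty interior, and let $F$ be uniformly cooperative on $K$. Let $(\gamma_n)$ satisfy Hypothesis 1.1(i). Let $(x_n)$ be an adapted process such that (3) and (4) hold on $\{x_n\in K\}$ for every $n$.

Then, almost surely on the event that $x_n\in K$ for all large $n$, the sequence $x_n$ converges to a zero of $F$. If this zero is interior to $K$, it is not linearly unstable.

**Proof.** Extend $F$ by Lemma 2.2 and fix $n_0$. From the first time $n\ge n_0$ at which $x_n\notin K$, replace the process by the solution of (3) driven by $U_{n+1}=W_{n+1}(1,\dots,1)$, where the new $W_n$ are independent fair signs. The modified process satisfies (3) and (4) for all $n\ge n_0$. It coincides with $(x_n)$ on the event that $x_n\in K$ for all $n\ge n_0$. Apply Proposition 2.5 and Theorem 3.9, and take the union over $n_0$. ∎

## 4 Application to the Kohonen algorithm

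### 4.1 General settings

We return to (1) under Hypothesis 1.1, with the natural filtration $(\mathcal F_n)$. For an ordered state $x$, set
$$\beta_0=0,\qquad\beta_d=1,\qquad\beta_j=\tfrac12(x^j+x^{j+1})\quad(0<j<d).$$
Unit $j$ wins when the input falls in the cell $I_j=(\beta_{j-1},\beta_j]$. Thus (1) has the form (3), with $|U_{n+1}|\le2$ and
$$F_i(x)=\sum_{j=1}^d\Lambda(|i-j|)\int_{I_j}(\xi-x^i)\,\mu(d\xi).$$
Introduce the spacings $\Delta^0=x^1$, $\Delta^d=1-x^d$, and $\Delta^i=x^{i+1}-x^i$ for $0<i<d$. Let
$$K_r=\{x\in[0,1]^d:\Delta^i\ge r\text{ for }0<i<d\}.$$
We write $\lambda=\Lambda(k)-\Lambda(k+1)>0$. Note that $d\ge2k+2$.

### 4.2 Properties of the ordered algorithm

The invariance of the ordered states and the sign of the derivatives of $F$ are known; see [Benaïm et al., 1998] and [Sadeghi, 1998]. We need uniform versions, for densities that may be irregular.

**Lemma 4.1.** The state remains ordered. There is a deterministic $r>0$ such that, almost surely, $x_n\in K_r$ for all large $n$.

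**Proof.** Drop the index $n+1$ from $\gamma,\xi,J$, and put $\Lambda_i=\Lambda(|i-J|)$. For $0<i<d$,
$$\Delta^i_{n+1}=\begin{cases}(1-\gamma\Lambda_{i+1})\Delta_n^i+\gamma(\Lambda_{i+1}-\Lambda_i)(\xi-x_n^i)&\text{if }J>i,\\[2pt](1-\gamma\Lambda_i)\Delta_n^i+\gamma(\Lambda_i-\Lambda_{i+1})(x_n^{i+1}-\xi)&\text{if }J\le i.\end{cases}$$
In both cases the last term is nonnegative. So $\Delta^i_{n+1}\ge(1-\gamma)\Delta^i_n+\gamma H^i_{n+1}$, where
$$H^i_{n+1}=\lambda(\xi-x_n^i)\mathbf 1_{\{J=i+k+1\}}+\lambda(x_n^{i+1}-\xi)\mathbf 1_{\{J=i-k\}}\in[0,1].$$
The spacings $\Delta^0$ and $\Delta^d$ satisfy the same inequality with $H=0$. In particular, the order is preserved.

Say that $j\in\{0,\dots,d\}$ *feeds* $i\in\{1,\dots,d-1\}$ in either of these cases:

- $i+k+1\le d$ and $j\in\{i+k,\,i+k+1\}$;
- $i-k\ge1$ and $j\in\{i-k-1,\,i-k\}$.

The cell $I_l$ has length at least $\frac12\max(\Delta^{l-1},\Delta^l)$. By Hypothesis 1.1(iii), for each $u>0$ there is therefore $g(u)>0$ such that $\mathbb E(H^i_{n+1}\mid\mathcal F_n)\ge g(u)$ whenever $j$ feeds $i$ and $\Delta_n^j\ge u$.

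For large $t$, the product of the factors $1-\gamma_n$ over $m(t)<n\le m(t+1)$ is at least $1/3$. The series $\sum_n\gamma_n\big(H_n^i-\mathbb E(H_n^i\mid\mathcal F_{n-1})\big)$ converges almost surely. Hence, for fixed $u$ and almost surely for all large $t$, the bound $\Delta^j_{m(t)}\ge u$ implies:

- $\Delta_n^j\ge u/3$ for $m(t)\le n\le m(t+1)$;
- $\Delta^i_{m(t+1)}\ge g(u/3)/4$ for every $i$ fed by $j$.

Two indices of $\{1,\dots,d-1\}$ at distance $k$ or $k+1$ feed each other. This links $i$ to $i+1$, through $i+k+1$ if $i\le k$ and through $i-k$ otherwise. In addition, $0$ feeds $k+1$, and $d$ feeds $d-k-1$. So every $j$ reaches every $i\in\{1,\dots,d-1\}$ in at most $d$ steps.

At each time, some spacing is at least $u_0=1/(d+1)$. Define $u_{l+1}=\min\big(u_l/3,\ g(u_l/3)/4\big)$. Then $x_{m(t+d)}\in K_{u_d}$ for all large $t$, and $r=u_d/3$ is suitable. ∎

**Lemma 4.2.** For every small $r>0$, $F$ is uniformly cooperative on $K_r$, and (4) holds on $\{x_n\in K_r\}$.

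**Proof.** On $K_r$, the points $\beta_1,\dots,\beta_{d-1}$ lie in $[r/2,1-r/2]$, where $f$ is bounded above and below. So $F$ is Lipschitz. For $l\ne i$, almost everywhere,
$$\partial_lF_i=\frac12\sum_{j\in\{l-1,l\},\ 0<j<d}\big[\Lambda(|i-j|)-\Lambda(|i-j-1|)\big](\beta_j-x^i)f(\beta_j).$$
The first two factors are both nonnegative if $j\ge i$, and both nonpositive if $j<i$. For $j=i+k$ and $j=i-k-1$, their product is at least $\lambda r/2$. We may therefore use the following edges, discarding loops:
$$i\to i+k,\ i+k+1\quad\text{if }i+k+1\le d;\qquad\qquad i\to i-k-1,\ i-k\quad\text{if }i\ge k+2.$$
For $i\le d-k-2$, both $i$ and $i+1$ communicate with $i+k+1$. Hence $1,\dots,d-k-1$ all communicate. Each $i\ge k+2$ communicates with $i-k-1$. Since $d-k-1\ge k+1$, the graph is strongly connected.

Let $\bar\xi_j$ be the $\mu$-barycenter of the cell $I_j$ of $x_n$, and put $W_{n+1}=\xi_{n+1}-\bar\xi_{J_{n+1}}$. This variable is bounded by $1$ and is centered given $\mathcal F_n$ and $J_{n+1}$. It follows that
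$$\mathbb E(W_{n+1}U^i_{n+1}\mid\mathcal F_n)=\sum_j\Lambda(|i-j|)\int_{I_j}(\xi-\bar\xi_j)^2\,\mu(d\xi)\ \ge\ \int_{I_i}(\xi-\bar\xi_i)^2\,\mu(d\xi).$$
The cell $I_i$ has length at least $r/2$, and $f$ is bounded below on its middle third, uniformly on $K_r$. So the last integral is at least some $w>0$. ∎

**Theorem 4.3.** Under Hypothesis 1.1, the Kohonen algorithm converges almost surely to a random state $x_\infty$ such that
$$0<x_\infty^1<\dots<x_\infty^d<1\qquad\text{and}\qquad F(x_\infty)=0.$$
If $f$ is continuous on $(0,1)$, then almost surely $DF(x_\infty)$ has no eigenvalue with positive real part.

**Proof.** Let $r$ be given by Lemma 4.1. By Lemma 4.2, Corollary 3.10 applies with $K=K_{r/2}$. It gives convergence to a zero $x_\infty\in K_r$.

The equation $F_i(x_\infty)=0$ expresses $x^i_\infty$ as a weighted mean of the input, so $x^i_\infty\in(0,1)$. Thus $x_\infty$ is interior to $K$. If $f$ is continuous, then $F$ is $C^1$ near $x_\infty$, and the last assertion follows from the same corollary. ∎

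**Remark 4.4.** For an arbitrary initial state, the theorem holds on the event that the units become strictly ordered, in either direction, at some time. It suffices to condition on the past at that time, and to reverse the labels if necessary.

## 5 Appendix

### 5.1 Proof of Lemma 2.2

Let $E$ be the adjacency matrix of the graph, and let $L$ be a Lipschitz constant of $F$.

(i) All partial derivatives of $\Psi(x)=F(x)+Lx-\alpha Ex$ lie in $[0,2L]$ almost everywhere on $K$. By mollification and convexity,
$$\Psi_i(y)\le\Psi_i(x)+2L\,\ell\big((y-x)^+\big)\qquad(x,y\in K).$$
As in [McShane, 1934], the formula
$$\tilde\Psi_i(y)=\inf_{x\in K}\big\{\Psi_i(x)+2L\,\ell((y-x)^+)\big\}$$
defines a Lipschitz extension of $\Psi_i$ to $\mathbb R^d$. It is nondecreasing in each variable. The map $\tilde\Psi(x)-Lx+\alpha Ex$ is the required extension of $F$.

(ii) If $F$ is smooth, take $P=\int_0^1D\Phi_t(x+u(y-x))\,du$. Since $DF\ge-LI+\alpha E$ entrywise, the variational equation gives $D\Phi_t\ge e^{-Lt}e^{\alpha tE}$. The row sums are at most $e^{Lt}$, and $e^{\alpha E}$ has positive entries by strong connectivity.

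Mollification preserves the assumptions, and these bounds define a compact set of matrices. The general case follows by passing to the limit. To obtain $P'$, take $y=\Phi_hx$, divide by $h$, and let $h\to0$. ∎

### 5.2 Proof of Proposition 2.5

In this proof, constants depend only on $F,K,B_0,w$ and $\gamma_\pm$. Write $n=m(t)$ and $n'=m(t+1)$. Then $\tau_{n'}-\tau_n=1+O(1/n)$. By Hypothesis 1.1(i), for large $t$ the ratio $n'/n$ lies between two constants greater than $1$. This gives Hypothesis 2.3(i).

Condition on $\mathcal F_n$, and assume that $x_n\in K$. Define the Euler scheme $z_n=x_n$, $z_{j+1}=z_j+\gamma_{j+1}F(z_j)$. For $n\le j\le n'$ it is within $C/n$ of $\Phi_{\tau_j-\tau_n}x_n$, and $|z_{n'}-\Phi_1x_n|\le C/n$. The discrete Gronwall inequality gives
$$\max_{n\le j\le n'}|x_j-z_j|\le C\max_{n\le j\le n'}\Big|\sum_{i=n+1}^j\gamma_iU_i\Big|.$$
By Doob's inequality, the right side has conditional second moment at most $C/n=C\varepsilon_t^2$. This proves Hypothesis 2.3(ii). Since $\sum_t\varepsilon_t^2<\infty$, it also proves the last assertion of the proposition.

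To prove (iii), fix $A'>0$, and take $t$ so large that $\theta=A'\varepsilon_t\le1/2$. Let $\mathbb Q$ have density
$$Z=\prod_{j=n+1}^{n'}(1+\theta W_j)$$
with respect to $\mathbb P(\cdot\mid\mathcal F_n)$. Put $v_j=\mathbb E(W_{j+1}U_{j+1}\mid\mathcal F_j)\ge w$. Under $\mathbb Q$, the variables $U_{j+1}-\theta v_j$ are bounded martingale differences. Define
$$z'_n=x_n,\qquad z'_{j+1}=z'_j+\gamma_{j+1}\big(F(z'_j)+\theta v_j\big).$$
The previous argument gives $\mathbb E_{\mathbb Q}|x_{n'}-z'_{n'}|^2\le C\varepsilon_t^2$, with $C$ independent of $A'$.

When $L\gamma\le1$, the map $z\mapsto z+\gamma F(z)$ preserves the order. Consequently $z'_j\ge z_j+r_j$, where
$$r_n=0,\qquad r_{j+1}=(1-L\gamma_{j+1})r_j+\gamma_{j+1}\theta w.$$
Since $r_{n'}\ge c\theta$, Chebyshev's inequality yields
$$\mathbb Q(\zeta_{t+1}\ge cA'-C)\ge1/2.$$
Finally, $\mathbb E(Z^2\mid\mathcal F_n)\le(1+\theta^2)^{n'-n}\le e^{CA'^2}$. By the Cauchy–Schwarz inequality,
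$$\mathbb P(\zeta_{t+1}\ge cA'-C\mid\mathcal F_n)\ge\tfrac14e^{-CA'^2}.$$
As $A'$ is arbitrary, (iii) follows. ∎
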